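\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\epsilon}
\newcommand{\bs}{\bar\sigma}

\title{Sharp local large deviations for periodic\\ infinite horizon Lorentz gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotics of the probability that a periodic infinite horizon Lorentz gas, in a tube or in the plane, is in cell $N$ after $n$ collisions. The answer is a Gaussian term plus the contributions of one and, in the plane, two long flights. It holds uniformly for $\log\log|N|\le n/\log n$, and in the plane it fails for $\log\log|N|\ge Cn$. We deduce upper bounds, valid for all $n$ and $N$, with the optimal decay $|N|^{-3}$.
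\end{abstract}

\section{Introduction}

Local large deviations (LLD) concern the probability that a sum takes a prescribed value far outside the range of the local limit theorem. For random walks with heavy tails there are two kinds of results. Upper bounds using only the tail of the step distribution are due to Caravenna \& Doney~\cite{CD} and Berger~\cite{Berger}. If the individual step probabilities are regular, one can also find asymptotics, which are governed by big jumps; see~\cite{DDS} and the references there.

For dynamical systems, bounds of the first kind were proved by Melbourne \& Terhesiu~\cite{MT} for Gibbs-Markov maps, and by Melbourne, P\`ene \& Terhesiu~\cite{MPT} for infinite horizon Lorentz gases (see also~\cite{PT25}). Big jump asymptotics for nonlocal events are studied in~\cite{IT,FFMT}. For the Lorentz flow, a power law with exponent $-3$ along the corridors was predicted in~\cite{ZPFDB} from a L\'evy walk model. Here we prove local asymptotics for the Lorentz map.

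Let $(T,M,\mu)$ be the collision map, with its Liouville probability measure, of a dispersing billiard with table $Q\subset\R^2/\Z^2$. The scatterers are convex, have disjoint closures, and have $C^3$ boundaries with positive curvature. Let $\kappa:M\to\Z^2$ be the cell-change function and $\kappa_n=\sum_{j<n}\kappa\circ T^j$. Fix a surjective homomorphism $\ell:\Z^2\to\Z^d$, $d\in\{1,2\}$, equal to the identity if $d=2$. Then $\ell\kappa_n$ is the cell of the $n$'th collision in the tubular ($d=1$) or planar ($d=2$) Lorentz gas.

A \emph{corridor} is a maximal open strip in $\R^2$ free of scatterers. Let $\Xi=-\Xi$ be the finite set of primitive vectors of $\Z^2$ parallel to corridors. As usual, we assume that $\ell\,\Xi$ spans $\R^d$. Set
\[
a_n=\sqrt{n\log n},\qquad
c_\xi=\frac{\sum D^2}{|\partial Q|\,|\xi|},\qquad
\Sigma=\frac12\sum_{\xi\in\Xi}c_\xi\,\ell\xi\otimes\ell\xi,
\]
where $D$ runs over the widths of the corridors parallel to $\xi$, counted modulo $\Z^2$. Let $g_n$ be the centred Gaussian density on $\R^d$ with covariance $a_n^2\Sigma$. The local limit theorem~\cite{SV,PT21} gives $\mu(\ell\kappa_n=N)\sim g_n(N)$ for $N=O(a_n)$. The main result of~\cite{MPT} is
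\begin{equation}\label{eq:MPT}
\mu(\ell\kappa_n=N)\le C\frac{n}{a_n^d}\,\frac{\log|N|}{1+|N|^2}.
\end{equation}
(The preprint version has an extra factor $\log\log|N|$ when $d=2$.)

Define a measure $\nu_n$ and a function $G_n$ on $\Z^d$ by
\[
\nu_n=n\sum_{\xi\in\Xi}c_\xi\sum_{m\ge1:\,|m\ell\xi|>a_n}m^{-3}\delta_{m\ell\xi},
\qquad
G_n=\sum_{k=0}^d\frac1{k!}\,g_n*\nu_n^{*k}.
\]

\begin{thm}[LLD asymptotics]\label{thm:main}
As $n\to\infty$,
\[
\mu(\ell\kappa_n=N)\sim G_n(N)
\]
uniformly in $N\in\Z^d$ with $\log\log|N|\le n/\log n$. If $d=1$ and $|\ell\xi|\le1$ for all $\xi\in\Xi$, this holds uniformly in all $N\in\Z$.
\end{thm}

\begin{thm}[LLD bounds]\label{thm:bound}
There exists $C>0$ such that the following hold for all $n\ge1$.
\begin{itemize}
\item[(a)] If $d=1$, or if $d=2$ and $\log\log|N|\le n/\log n$, then
\[
\mu(\ell\kappa_n=N)\le C\Big(g_n(N)+\frac{n}{a_n^{d-1}(a_n+|N|)^3}\Big).
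\]
In the remaining case, $\mu(\kappa_n=N)\le Cn|N|^{-3}$.
\item[(b)] If $d=2$, $\xi\in\Xi$ and $\log\log m\ge Cn$, then there exists $N$ with $|N-m\xi|\le C$ and $\mu(\kappa_n=N)\ge C^{-1}n|N|^{-3}$.
\end{itemize}
\end{thm}

\begin{rmk}
(a) For $|N|\ge a_n$, the polynomial term in Theorem~\ref{thm:bound}(a) is smaller than~\eqref{eq:MPT} by a factor $a_n/(|N|\log|N|)$.

(b) For $d=1$, an elementary calculation gives, uniformly in $N$,
\begin{equation}\label{eq:G1}
G_n(N)\sim g_n(N)+\Sigma\, n(a_n+|N|)^{-3}.
\end{equation}
For $d=2$, the bound in Theorem~\ref{thm:bound}(a) has the order of $G_n$ within distance $a_n$ of the axes $\R\xi$. If $|N\wedge\xi|\ge a_n\log n$ for all $\xi\in\Xi$, then
\begin{equation}\label{eq:G2}
G_n(N)\sim\frac{n^2}2\sum\frac{c_{\xi_1}c_{\xi_2}}{|\xi_1\wedge\xi_2|}\,m_1^{-3}m_2^{-3}.
\end{equation}
The sum is over ordered pairs of nonparallel $\xi_1,\xi_2\in\Xi$ such that $N=m_1\xi_1+m_2\xi_2$ with real $m_1,m_2>0$. So in a generic direction the order is $n^2|N|^{-6}$.

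(c) By Theorem~\ref{thm:bound}(b), the planar asymptotics are wrong by a factor of order $a_n$ at some $N$ with $\log\log|N|\ge Cn$. Thus a doubly exponential restriction on $N$ is necessary. In the window $n/\log n<\log\log|N|<Cn$, we do not determine the order of $\mu(\kappa_n=N)$.
\end{rmk}

The proof of~\eqref{eq:MPT} is Fourier analytic. Our main idea is geometric: the length of a long flight can usually be changed without changing the rest of the itinerary. To control the exceptions, we prove a weighted version of the growth lemma of~\cite{Chernov,CM} and count itineraries through their boundaries. (Weighted counts of itineraries in finite horizon appear in~\cite{BD}.) The threshold in Theorem~\ref{thm:bound}(b) reflects the known fact~\cite{Bleher,SV} that a flight of length $m$ is followed by one of length at least of order $\sqrt m$.

Section~\ref{sec:setup} contains the set up, and Section~\ref{sec:key} the key estimates. Sections~\ref{sec:one} and~\ref{sec:ren} treat the overlapping ranges $n\le|N|^\gamma$ and $\log|N|\le n^c$. In Section~\ref{sec:exit} we study how a trajectory leaves a corridor. The theorems are proved in Section~\ref{sec:pf}.

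\paragraph{Notation}
We write $a\ll b$ for $a=O(b)$, and $a\asymp b$ if $a\ll b\ll a$. The constants $C$ (large), $\gamma>0$ (small) and $\theta\in(0,1)$ may change from line to line. We put $\log x=\max\{1,\ln x\}$ and $\langle x\rangle=1+|x|$, and $\wedge$ is the determinant. For $\xi\in\Xi$, fix $\xi'\in\Z^2$ with $\xi'\wedge\xi=1$. Define
\[
\rho(y)=\langle y\rangle^{-3}\quad(y\in\R),\qquad
\rho(N)=\sum_{\xi\in\Xi}\langle N\rangle^{-3}\langle N\wedge\xi\rangle^{-3}\quad(N\in\R^2).
\]
Splitting according to the larger summand gives $\rho*\rho\ll\rho$, first on $\Z$ and then on $\Z^2$. For $d=1$, we also have $\sum_{\ell N=y}\rho(N)\ll\rho(y)$.

\section{Set up}\label{sec:setup}

\subsection{Words and distortion}

We use the coordinates $x=(r,\varphi)$ of~\cite{CM}, so $d\mu=c_\mu\cos\varphi\,dr\,d\varphi$ with $c_\mu=1/(2|\partial Q|)$. Length is measured by $|dx|=\cK|dr|+|d\varphi|$, where $\cK$ is the curvature. Write $x_i=T^ix$. Flight $i$ goes from $x_i$ to $x_{i+1}$ and has length $\tau_i$.

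A curve is \emph{increasing} if $dr\,d\varphi\ge0$ and \emph{decreasing} if $dr\,d\varphi\le0$. On such curves, $|dx|$ is the change in the outgoing, respectively incoming, direction. By the formula for $DT$ \cite[Chapter~2]{CM}, $T$ maps increasing curves to increasing curves with slope $\asymp1$. It expands them by a factor between $1+2\cK(x_1)\tau_0/\cos\varphi_1$ and $C\tau_0/\cos\varphi_1$.

For a large $k_0$, the \emph{strips} are $\HH_{\pm k}=\{(k+1)^{-2}<\frac\pi2\mp\varphi<k^{-2}\}$, $k\ge k_0$, and $\HH_1=\{|\varphi|<\frac\pi2-k_0^{-2}\}$. The \emph{symbol} of a flight is the ordered pair of scatterers that it joins, modulo $\Z^2$. Its \emph{letter} is its symbol together with the strip where it arrives. A \emph{word} $w$ of length $n\ge0$ is an initial scatterer and strip followed by $n$ letters. Let $[w]\subset M$ be the open set of points that follow $w$ without tangencies.

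If a parallel beam arrives at $x_0$, its curvatures after the successive collisions are
\[
\cB_0=\frac{2\cK(x_0)}{\cos\varphi_0},\qquad
\cB_i=\frac{2\cK(x_i)}{\cos\varphi_i}+\frac1{\tau_{i-1}+1/\cB_{i-1}}\asymp\frac1{\cos\varphi_i}.
\]
Its initial width is $\pi_n|dr_n|$, where $\pi_n(x)=\cos\varphi_n\prod_{i<n}(1+\tau_i\cB_i)^{-1}$. The map $\ln\cB_{i-1}\mapsto\ln\cB_i$ is a uniform contraction. Hence
\begin{equation}\label{eq:chain}
\pi_n(x)\asymp\pi_j(x)\,\tau_j^{-1}\,\pi_{n-j-1}(x_{j+1}),\qquad 0\le j<n,
\end{equation}
and $T^n$ expands increasing curves by a factor $\asymp\cos\varphi_0/\pi_n$. In particular $\pi_n\ll\theta^{n-j}\pi_j$, and
\begin{equation}\label{eq:dens}
d\mu\asymp\pi_n\,dr_0\,dr_n\quad\text{on $[w]$, for $n\ge1$}.
\end{equation}
So $\pi_n$ is invariant under time reversal up to a bounded factor. Let $\pi(w)=\sup_{[w]}\pi_n$.

\begin{lemma}\label{lem:dist}
Let $x,x'$ be trajectories of length $n$ reflected nontangentially from the same sequence of scatterers.
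\begin{itemize}
\item[(a)] Suppose that they share the position or incoming direction at time $0$, and the position or outgoing direction at time $n$. Then they coincide, unless $n=0$ and only the position is shared.
\item[(b)] Suppose that both lie in the closure of $[w]$, and let $\delta=|x_0-x_0'|+|x_n-x_n'|$. Then $|x_i-x_i'|\ll\theta^{\min\{i,n-i\}}\delta$, and the values of $\ln\pi_n$ and of $\ln\cB_n$ differ by $O(\delta^{1/3})$. If $r_n=r_n'$, then $\delta\ll|x_0-x_0'|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Delta q_i$ be the difference of the positions at time $i$, and $\Delta p_i$ that of the velocities on flight $i$. Put $A_i^-=\Delta q_i\cdot\Delta p_{i-1}$ and $A_i^+=\Delta q_i\cdot\Delta p_i$. Then
\[
A_{i+1}^--A_i^+=\tfrac12(\tau_i+\tau_i')|\Delta p_i|^2 .
\]
By strict convexity, $A_i^+\ge A_i^-$, with equality only if $\Delta q_i=0$. In (a) we have $A_0^-=A_n^+=0$, so all the increments vanish.

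Within a strip, a collision is a Lipschitz function of its two velocities. So in~(b), $|x_i-x_i'|\ll|\Delta p_{i-1}|+|\Delta p_i|$. The sums $E_j=\sum_{i=j}^{n-1-j}|\Delta p_i|^2$ therefore satisfy
\[
E_0\ll\delta^2,\qquad E_{j+1}\le E_j\ll A^-_{n-j}-A_j^+\ll E_{j-1}-E_{j+1},
\]
and so they decay exponentially. If $r_n=r_n'$, then $A_n^-=0$ and $|x_n-x_n'|^2\ll E_0\ll|x_0-x_0'|^2$ for $n\ge1$. Finally, $\ln\cos\varphi$ is uniformly $\frac13$-H\"older on the strips, and the recursion for $\ln\cB_i$ is contracting.
\end{proof}

\begin{lemma}\label{lem:arc}
On a sufficiently short increasing curve, the points with a given first letter form an arc. On an increasing curve of bounded length in a closed strip, the points with given first $n$ letters form $O(1)$ arcs, uniformly in $n$.
\end{lemma}

\begin{proof}
The rays from a short increasing curve do not cross, and no scatterer fits between two nearby flights with the same symbol. The image is increasing, so it meets each strip in an arc. For the second claim, take two points with the same letters for which $\delta$ is small. They stay close by Lemma~\ref{lem:dist}(b). By induction, the arc between them has the same letters.
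\end{proof}

\subsection{Corridors}

A \emph{gate} is a tangential collision at a point where a scatterer touches a side of a corridor. There are finitely many gates. For $x$ near a gate, let $\alpha(x)$ be the signed angle between the incoming velocity and the corridor. Let $v(x)$ be the \emph{depth} of the incoming line, that is, its distance from the nearby parallel tangent to the scatterer. A star denotes time reversal, so $\alpha^*$ and $v^*$ refer to the outgoing line. Then $(\alpha,v)$ are coordinates, and
\begin{equation}\label{eq:av}
d\mu=c_\mu\,d\alpha\,dv,\qquad v^{1/2}\asymp\cos\varphi\asymp|\alpha^*-\alpha|,\qquad |dv|\ll\cos\varphi\,|dx|.
\end{equation}
For small $s>0$, let $U_s$ be the set of points near the gates with $|\alpha|<s$ and $\frac\pi2-|\varphi|<\lfloor s^{-1/4}\rfloor^{-2}$. Its intersection with a strip $\HH_{\pm k}$ is empty unless $k\gg s^{-1/4}$, and has diameter $O(s^{3/4})$ at each gate.

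The \emph{beam} at a gate is the increasing curve $\{\alpha=0\}$. Let $\PP_\eps$ be the probability measure $dv/\eps$ on its part $0<v<\eps$. We suppress the gate from the notation.

Every sufficiently long flight crosses a corridor, joining scatterers that touch its opposite sides~\cite{Bleher,SV,PT21}. We call these flights \emph{long}. Their symbols can be written $z=(f,m)$, where the \emph{family} $f$ ranges over a finite set, the \emph{index} $m$ is a large integer, and $\kappa=m\xi_f+\zeta_f$ with $\xi_f\in\Xi$.

Let $u$ and $v$ be the depths at the start and the end of such a flight, let $\alpha$ be its angle, and write $\xi=\xi_f$. Using the support functions of the two scatterers,
\begin{equation}\label{eq:Phi}
u+v=\Phi_z(\alpha),\qquad|\Phi_z'|=m|\xi|+O(1),\qquad|\alpha|=\frac D{m|\xi|}+O(m^{-2}).
\end{equation}
Only two scatterers can obstruct the flight: the next one touching the starting side, and the previous one touching the arrival side. Suppose that their gates are at distances $p^*$ and $p$ from the respective gates of $f$. Then they are missed precisely when
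\begin{equation}\label{eq:cell}
u<\eps_z^*+O(m^{-2}),\quad v<\eps_z+O(m^{-2}),\qquad\text{where }\eps_z^*=\frac{p^*D}{m|\xi|},\ \ \eps_z=\frac{pD}{m|\xi|}.
\end{equation}
Thus the flight goes from $U^*_{C/m}$ to $U_{C/m}$, and the symbol has measure
\[
\mu(z)=c_fm^{-3}+O(m^{-4}),\qquad\text{where }c_fm^{-3}=\frac{c_\mu\eps_z^*\eps_z}{m|\xi|}.
\]
A corridor can be crossed in two senses, and the distances $p$ along one period add up to $|\xi|$. Hence $\sum_{\xi_f=\xi}c_f=c_\xi$. We write $\mu_z$ for $\mu$ conditioned on flight $-1$ having symbol $z$.

\begin{lemma}\label{lem:next}
Let $s$ be small. A flight from $\overline{U_s}$ either crosses the same corridor, with index $m\gg s^{-1/2}$, or ends in $U_{Cs}$ on the next scatterer touching the same side. If it hits or touches that scatterer, then $|\alpha^*|\ll s$.
\end{lemma}

\begin{proof}
The flight starts within $O(s)$ of the side. With angles measured towards the corridor, $-s\le\alpha\le\alpha^*\le Cs^{1/2}$. So it can meet the next scatterer only if $|\alpha^*|\ll s$, and then its depth there is $O(s)$. Otherwise it has entered the corridor by the time it passes that scatterer, and it crosses.
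\end{proof}

Consequently, a trajectory that starts very near a gate stays in that corridor until some $x_i$ leaves a fixed neighbourhood of the gates. By the time reversal of the lemma, $x_{i+1}$ is then bounded away from the gates too. Call a flight \emph{interior} if both its ends lie outside a suitably small fixed neighbourhood of the gates. Interior flights have bounded length. We have shown that a passage between very small neighbourhoods of gates of nonparallel corridors contains an interior flight.

\subsection{Mixing and regeneration}

We use the following results from~\cite{Chernov,Young} and~\cite[Chapters~6 and~7]{CM}. Dispersing billiards on flat tori are mixing. If $A,A'$ are the sets on which the first flight has two given symbols, then
\begin{equation}\label{eq:mix}
|\mu(A\cap T^{-n}A')-\mu(A)\mu(A')|\le C\theta^n.
\end{equation}
Moreover, $T$ is modelled by a Young tower with exponential tails, as described in~\cite[Section~2]{MPT}. The base of the one-sided tower is a full-branch Gibbs-Markov map $F$, and the symbol of a flight is constant on the partition elements of the tower.

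The next lemma is a standard splitting argument; compare~\cite{Lalley,Korepanov}.

\begin{lemma}\label{lem:cycle}
Under $\mu$, the sequence of symbols is the stationary version of a concatenation of i.i.d.\ finite strings, called \emph{cycles}. The length $\sigma$ of a cycle has exponential tails, and its displacement $Z\in\Z^2$ has mean zero. The support of $(\sigma,Z)$ is closed under addition.
\end{lemma}

\begin{proof}
Consider probability densities $h$ on the base such that $\ln h$ has Lipschitz constant at most $A$ in the symbolic metric. Condition $h$ on a partition element $a$ and push it forward by $F$. The result $h_a$ has constant at most $A'=\theta A+C$, and $A'<A$ for $A$ large. In particular $h_a\ge e^{-A'}$. So for a small fixed $p>0$, the density $(h_a-p)/(1-p)$ has constant at most $A'/(1-pe^{A'})\le A$.

Start with $h=1$ and draw $a$ according to $h$. Replace $h$ by $1$ with probability $p$, and by $(h_a-p)/(1-p)$ otherwise, and repeat. This generates the itinerary of $F$ with the correct law. The resets cut it into i.i.d.\ blocks, and every finite string is a possible block. Replace each partition element by the symbols in its column of the tower.

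A block has a geometric number of elements. The first $k$ return times add up to more than $t$ with probability at most $C^ke^{-\gamma t}$. Hence $\sigma$ has exponential tails. By ergodicity, the Ces\`aro limit of the shifts of this sequence is its law under $\mu$. Finally, $EZ=E\sigma\int\kappa\,d\mu=0$.
\end{proof}

We write $P$ and $E$ for probability and expectation for cycles, and put $\bs=E\sigma$ and $Y=\ell Z$. The starting times of cycles are called \emph{renewals}. The process started at a renewal is absolutely continuous with respect to $\mu$. So mixing of the billiard on $\R^2/q\Z^2$ gives, for each $q\ge1$:
\begin{equation}\label{eq:equi}
\text{started at a renewal, $\kappa_n$ becomes equidistributed modulo $q\Z^2$.}
\end{equation}

\section{Key estimates}\label{sec:key}

\subsection{A weighted growth lemma}

Fix $C_0$ large and then $s_0$ small. A \emph{label} is a number $s\in(0,s_0)\cup\{1\}$. A set may carry the label $s$ if it lies in $\overline{U_s}$, where $U_1=M$. After a flight, the label $s$ becomes $C_0/m$ if the flight is long with index $m$, and $C_0s$ otherwise. Values $\ge s_0$ are replaced by $1$. This rule is consistent by Lemma~\ref{lem:next}. Put
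\[
\chi(s)=\min\{1,s/s_0\}^{3/4}.
\]
A subset of a strip with label $s$ is covered by $O(1)$ sets of diameter $O(\chi(s))$.

For a labelled increasing curve $W$, let $\cV_n(W)$ consist of the images $V$ under $T^n$ of the maximal arcs on which the first $n$ letters are constant. Let $J_V$ be the minimal expansion on the arc, $s_V$ the label of $V$, and $\chi_V=\chi(s_V)$.

\begin{lemma}\label{lem:growth}
Let $W$ have label $s$ and bounded length, and let $n\ge1$. Then
\[
\sum_{V\in\cV_n(W)}J_V^{-1}\ll1,\qquad\sum_{V\in\cV_n(W)}\chi_VJ_V^{-1}\ll|W|+s.
\]
The terms of the second sum with a flight longer than $h$ contribute $O(n/h)$.
\end{lemma}

\begin{proof}
A letter with flight length $\tau$ and strip $\HH_{\pm k}$ expands by a factor $\asymp\tau k^2$, and $k\gg m^{1/4}$ for long flights. So $\sum(\tau k^2)^{-1}$ converges over all letters. By Lemma~\ref{lem:next}, the letters that can follow $\overline{U_s}$ satisfy
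\begin{equation}\label{eq:letters}
\sum(\tau k^2)^{-1}\ll s^{1/4}+\sum_{m\gg s^{-1/2}}m^{-5/4}\ll s^{1/8}.
\end{equation}

We claim that $\sum_{\cV_1(W)}J_V^{-1}\le\theta$ for short $W$. Near the gates, this follows from~\eqref{eq:letters} and Lemma~\ref{lem:arc}. Elsewhere the flights are bounded, and the claim is the usual one-step expansion estimate~\cite[Chapter~5]{CM}. Indeed, all but one of the scatterers hit are hit almost tangentially, and these contribute $o(1)$ as $|W|\to0$. The image on the remaining one is short, so it either lies in $\HH_1$ or contributes $O(1/k_0)$. Subdividing $W$, we obtain $\sum_{\cV_1(W)}J_V^{-1}\le\theta+C|W|$ in general.

Now let $s<s_0$. A long symbol with index $m$ contributes $O(s_0^{-3/4}m^{-2})$ to $\sum_{\cV_1(W)}\chi_VJ_V^{-1}$, and the short flight contributes $O(s_0^{-3/4}s)$. If indices $m_1\le m_2$ occur, then $1/m_1-1/m_2\ll|W|+m_1^{-2}$ by~\eqref{eq:Phi}. Also $m_1^{-2}\ll s$. Hence
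\begin{equation}\label{eq:onestep}
\sum_{\cV_1(W)}\chi_VJ_V^{-1}\le C_1s_0^{-3/4}(|W|+s),
\end{equation}
with $C_1$ independent of $s_0$. Since $s_0^{-3/4}s\le s_0^{1/4}\chi(s)$, the sum is at most $\theta\chi(s)+C|W|$ when $s_0$ is small. By the claim, this last bound also holds for $s=1$.

By Lemma~\ref{lem:dist}(b), $\sum_{\cV_n(W)}|V|J_V^{-1}\ll|W|$. So each of the two sums $S_n$ in the statement satisfies $S_{n+1}\le\theta S_n+C|W|$. Together with the bounds for $S_1$, this proves both estimates.

For the last assertion, fix the time of the long flight. Each curve at that time produces curves $V$ with one-step sum $\sum\chi_VJ_V^{-1}\ll\sum_{m\gg h}m^{-2}\ll1/h$. Apply the first estimate before this flight. Apply the second after it, using $|V|+s_V\ll\chi_V$.
\end{proof}

\begin{cor}\label{cor:beam}
Under $\PP_\eps$, the probability that one of the first $n$ flights is longer than $h$ is $O(n\eps^{-1/2}/h)$. The probability that there is such a flight not parallel to the corridor is $O(n^2/h)$.
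\end{cor}

\begin{proof}
The measure $\PP_\eps$ has density $O(\eps^{-1/2})$ on a curve of length $O(\eps^{1/2})$, and $|V|\ll\chi_V$. This gives the first bound. For the second, we may take $h$ large, so the flight is preceded by an interior flight at some time $t$. The curves $V\in\cV_t$ concerned have $\chi_V\gg1$, so $\sum J_V^{-1}\ll\eps^{1/2}$. On each of them the event has length $O(n/h)$. Now sum over~$t$.
\end{proof}

\subsection{Counting words}

Fix a gate and $s<s_0$, and restrict $U_s$ to this gate. For a word $w$ of length $n$, let $\Omega_w=[w]\cap U_s$. Let $\chi(w)$ be the value of $\chi$ at the label obtained from $s$ along $w$.

A trajectory in $\partial\Omega_w$ has at least one \emph{incident}, of one of the following kinds.
\begin{itemize}
\item At step $0$: $x_0$ lies on the boundary of its strip, or $|\alpha(x_0)|=s$. The latter incident is called \emph{lateral}.
\item At step $i\ge1$: $x_i$ lies on the boundary of its strip, or the flight arriving at $x_i$ touches a third scatterer.
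\end{itemize}
An incident at step $i$ puts $x_i$ on an increasing curve, while later incidents put it on strictly decreasing curves. Two incidents at the same step leave $O(1)$ possibilities for $x_i$ per letter. So only countably many trajectories have two incidents. Near each of its points, $\partial\Omega_w$ is uncountable, because the complement of $\Omega_w$ contains a curve through that point. Hence trajectories with exactly one incident are dense in $\partial\Omega_w$.

\begin{lemma}\label{lem:curves}
There are families $\cC_i$, $i\ge0$, of labelled increasing curves $\Gamma$ of bounded length, and numbers $p_\Gamma$, with the following properties.
\begin{itemize}
\item[(a)] Each letter (each strip, if $i=0$) has $O(1)$ curves in $\cC_i$. They meet only at endpoints, and two incidents at step $i$ occur only at endpoints.
\item[(b)] An incident at step $i$ implies that $x_i\in\Gamma$ and $\pi_i\le p_\Gamma$ for a curve $\Gamma\in\cC_i$ of the $i$'th letter. The label $s_\Gamma$ is at least that of $x_i$.
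\item[(c)] Summing over all $i$, and omitting lateral curves from the second sum,
\[
\sum p_\Gamma(|\Gamma|+\chi_\Gamma)\ll s,\qquad\sum p_\Gamma(|\Gamma|+s_\Gamma)\ll s^{17/16}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For a given letter, the incidents lie on two horizontal lines and on $O(1)$ curves of rays tangent to a scatterer. Take the smallest subarcs containing the incidents that actually occur, and cut them as required in~(a). It remains to choose $p_\Gamma$ and $s_\Gamma$.

For $i=0$, take $s_\Gamma=s$ and $p_\Gamma=Ck^{-2}$, so that $\sum p_\Gamma\ll s^{1/4}$. Lateral curves have length $O(s^{3/4})$, and horizontal ones have length $O(s)$.

For $i=1$, take the label obtained from $s$, and $p_\Gamma=Cs^{1/2}/(\tau k^2)$. As in the proof of~\eqref{eq:onestep}, $\sum p_\Gamma\chi_\Gamma\ll s$. Since $s_\Gamma\ll s^{1/2}$, it follows that $\sum p_\Gamma s_\Gamma\ll s^{9/8}$.

Next we estimate the lengths for $i=1$. The angle of the flight varies by $O(m^{-2})$ for a long symbol and by $O(s)$ for the short one. So horizontal curves have length $O(s)$. Tangencies occur only for long flights. On a curve of tangent rays, $\cos\varphi\,|dx|\ll t\,|d\alpha|$, where $t$ is the distance from the tangency. By Lemma~\ref{lem:next}, either $t\ll1$, or $t\ll m$ and $m\gg1/s$. Altogether,
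\[
\sum_{\cC_1}p_\Gamma|\Gamma|\ll s^{1/2}\Big(s+\sum_{m\gg s^{-1/2}}m^{-3}+\sum_{m\gg1/s}m^{-2}\Big)\ll s^{3/2}.
\]

For $i\ge2$, take $s_\Gamma=1$ and $p_\Gamma=C\sup_{U_s}\pi_{i-1}/(\tau k^2)$. By Lemma~\ref{lem:next} and~\eqref{eq:chain}, $x_1\in U_{Cs^{1/2}}$ and
\begin{equation}\label{eq:pi2}
\pi_1\ll s,\qquad\pi_j\ll s^{5/4}\theta^j\quad(j\ge2).
\end{equation}
By~\eqref{eq:letters}, $\sum_{\cC_2}p_\Gamma\ll s^{17/16}$. For $i\ge3$, $\sum_{\cC_i}p_\Gamma\ll s^{5/4}\theta^i$.
\end{proof}

\begin{lemma}\label{lem:count}
Uniformly in $n$, the words of length $n$ with $\Omega_w\ne\emptyset$ satisfy
\[
\sum_w\pi(w)\chi(w)\ll s.
\]
\end{lemma}

\begin{proof}
For each $w$, choose a trajectory in $\partial\Omega_w$ with exactly one incident, at the earliest possible step $i$. We may assume that $x_i$ is not an endpoint of its curve $\Gamma\in\cC_i$. Record $i$, $\Gamma$, the side of $\Gamma$ on which $T^i\Omega_w$ lies, and the curve $V=T^{n-i}I\in\cV_{n-i}(\Gamma)$ with $x_i\in I$.

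These data determine $w$. Indeed, suppose that $w'\ne w$ has the same data. Take a thin one-sided neighbourhood of a compact subarc of $I$ whose interior contains both chosen points. It contains no incidents at steps $\ge i$. Within it, join $T^i\Omega_w$ to $T^i\Omega_{w'}$ by a path avoiding the countably many points with two incidents. Where the path first leaves $T^i\Omega_w$, there is exactly one incident, and it is at a step $<i$. This is a contradiction.

Now $\pi(w)\chi(w)\ll p_\Gamma\chi_VJ_V^{-1}$. Sum over $V$ by Lemma~\ref{lem:growth}, and over $\Gamma$ by Lemma~\ref{lem:curves}.
\end{proof}

\begin{cor}\label{cor:apriori}
For all $n\ge1$, $N\in\Z^2$, $y\in\Z$ and long symbols $z=(f,m)$,
\[
\mu(\kappa_n=N)\ll n^9\rho(N),\qquad\mu_z(\kappa_n\wedge\xi_f=y)\ll n^9\rho(y).
\]
\end{cor}

\begin{proof}
We may assume that $|N|\ge Cn$. Then some flight has index at least $h=\gamma|N|/n$. Fix its time and family, and let $\xi$ be its direction. The words $w_1,w_2$ before and after this flight meet $U^*_{C/h}$ and $U_{C/h}$. Since $\kappa_n=N$, they determine its index. The positions $r_0$ and $r_n$ range over sets of measure $O(\chi(w_1))$ and $O(\chi(w_2))$, where $w_1$ is read backwards. By~\eqref{eq:chain},~\eqref{eq:dens} and Lemmas~\ref{lem:dist}(a) and~\ref{lem:count}, the total measure is
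\[
\ll h^{-1}\sum\pi(w_1)\chi(w_1)\sum\pi(w_2)\chi(w_2)\ll h^{-3}.
\]
This suffices if $|N\wedge\xi|\le Cn$.

Otherwise, some flight not parallel to $\xi$ has index at least $h'=\gamma|N\wedge\xi|/n$, and there is an interior flight between the two. Fix the three times, the two families and the symbol of the interior flight. The rest of the trajectory consists of four words, which determine both indices. Read each word away from the adjacent long flight. The two inner words then have $\chi\gg1$. So Lemma~\ref{lem:count} applies to all four, and the total measure is $O((hh')^{-3})$. Summing over the times gives the first estimate.

For the second, we may assume that $m$ is large and $|y|\ge Cn$. Use flight $-1$ as the first flight, with $h=m$ and $h'=\gamma|y|/n$, and divide by $\mu(z)$.
\end{proof}

\subsection{Leaves}

A \emph{leaf} of length $n$ is a nonempty set $\Omega_w\cap\{r_n=\text{const}\}$. It is a union of decreasing curves. By Lemma~\ref{lem:dist}(a), it is a graph $v=v(\alpha,r_n)$ over an open subset of $\{|\alpha|<s\}$, and by~\eqref{eq:av},
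\begin{equation}\label{eq:leaf}
|\partial_\alpha v|\ll s^{1/2},\qquad|\partial_{r_n}v|=\pi_n.
\end{equation}
The leaf is \emph{full} if it is defined for all $|\alpha|<s$. Give the set of leaves the measure $\lambda=\sum_w\pi(w)\,dr_n$. Its total mass is $O(s)$ by Lemma~\ref{lem:count}.

\begin{lemma}\label{lem:leaves}
Uniformly in $n$, the leaves that are not full have $\lambda$-measure $O(s^{17/16})$. Parametrise the full leaves by the depth $v_0$ at which they cross the beam. Then, at every point of a full leaf,
\[
v=v_0+O(s^{3/2}),\qquad\pi_n\,|dr_n|=(1+O(s^{1/6}))\,|dv_0|.
\]
\end{lemma}

\begin{proof}
A leaf that is not full has a limit point with a nonlateral incident, say at $x_i\in\Gamma$. Along $\Gamma$, we have $\pi(w)|dr_n|\ll p_\Gamma|dx_i|$. Outside a countable set, a point of $\Gamma$ arises from at most one word on each side. So the measure is $\ll\sum p_\Gamma|\Gamma|\ll s^{17/16}$. The other assertions follow from~\eqref{eq:leaf} and Lemma~\ref{lem:dist}(b).
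\end{proof}

\section{The range $n\le|N|^\gamma$}\label{sec:one}

For a long symbol $z$ and $0\le j<n$, define a law $\PP_{z,j}$ on sequences of $n$ symbols as follows. Flight $j$ is $z$. The later flights are generated by $\PP_{\eps_z}$ at the arrival gate. Independently, the earlier flights are generated by the time reversal of $\PP_{\eps_z^*}$ at the starting gate.

\begin{prop}\label{prop:one}
There exists $\gamma_0>0$ such that, for large $|N|$ and $n\le|N|^{\gamma_0}$,
\[
\mu(\ell\kappa_n=N)=\sum_fc_fm_f^{-3}\sum_{j<n}\PP_{(f,m_f),j}\big(\ell\kappa_n\in N+\Z\ell\xi_f\big)+O(|N|^{-3-\gamma_0}).
\]
The sum is over those $f$ for which $|N-m_f\ell\xi_f|\le|N|^{0.95}$ for some integer $m_f>0$, and any such $m_f$ may be chosen. In particular, $\mu(\ell\kappa_n=N)\ll n|N|^{-3}$.
\end{prop}

\begin{proof}
Put $h=\gamma|N|/n$ and $s=C/h$. If $\ell\kappa_n=N$, then some flight $j$ has symbol $z=(f,m)$ with $m\ge h$ and $\ell\xi_f\ne0$. Fix $j$ and $f$. The trajectory determines a past leaf $u(\cdot,r_0)$ in $U_s^*$ and a future leaf $v(\cdot,r_n)$ in $U_s$. Conversely, the two leaves and the constraint $\ell\kappa_n=N$ determine $m$, and hence the trajectory. Differentiating $u(\alpha,r_0)+v(\alpha,r_n)=\Phi_z(\alpha)$ and using~\eqref{eq:av}, we obtain
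\begin{equation}\label{eq:prod}
d\mu=c_\mu\frac{|\partial_{r_0}u|\,|\partial_{r_n}v|}{|\Phi_z'-\partial_\alpha u-\partial_\alpha v|}\,dr_0\,dr_n\ll h^{-1}\,d\lambda\,d\lambda .
\end{equation}
By Lemma~\ref{lem:leaves}, pairs with a leaf that is not full contribute $O(h^{-3-1/16})$. By Corollary~\ref{cor:beam}, pairs of full leaves containing a flight longer than $h^{0.9}$ contribute $O(nh^{-3.4})$. The same bounds hold for the contributions of these pairs to the main term.

For the remaining trajectories, $j$ is unique, $f$ occurs in the sum, and $m=m_f+O(|N|^{0.95})$. Given a remaining pair of leaves, with parameters $u_0,v_0$, an integer $m$ solving the constraint exists precisely when the congruence in the statement holds. Since the leaves are full, the equation $u+v=\Phi_z(\alpha)$ then has a solution. By~\eqref{eq:cell}, the resulting flight is unobstructed when $u_0<\eps^*_{(f,m_f)}$ and $v_0<\eps_{(f,m_f)}$, and not otherwise, up to errors $O(s^{3/2}+|N|^{-1.05})$ in the two thresholds. By Lemma~\ref{lem:leaves}, the measure~\eqref{eq:prod} equals
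\[
\big(1+O(s^{1/6}+|N|^{-0.05})\big)\frac{c_\mu}{m_f|\xi_f|}\,du_0\,dv_0 .
\]
Integrating and summing over $j$ and $f$ gives the formula with error $O(n^C|N|^{-3.05})$. Now take $\gamma_0$ small.
\end{proof}

For $\xi\in\Xi$ and integers $1\le b\le m^{1/2}$, consider the \emph{box}
\[
B=\{m'\xi+y\xi':m\le m'<m+b,\ |y|\le b\}\subset\Z^2 .
\]

\begin{cor}\label{cor:box}
There exists $\gamma>0$ such that $\mu(\kappa_n\in B)=nc_\xi bm^{-3}(1+O(b^{-\gamma}))$ for $n\le b^\gamma$.
\end{cor}

\begin{proof}
Let $b'=b^{\gamma_0}$. By Corollary~\ref{cor:apriori}, points with $|y|>b'$ contribute $O(n^9bm^{-3}/b')$. For the other points, apply Proposition~\ref{prop:one} with $\ell$ the identity and $m_f=m'$. (Its proof does not require that $\ell\,\Xi$ spans.) Summed over $y$, the congruences give the event $|\kappa_n\wedge\xi|\le b'$. This has probability $1-O(n^3/b')$ by Corollary~\ref{cor:beam}.
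\end{proof}

\section{The range $\log|N|\le n^c$}\label{sec:ren}

\begin{prop}\label{prop:mid}
There exists $c>0$ such that, as $n\to\infty$, uniformly in $N\in\Z^d$,
\[
\mu(\ell\kappa_n=N)=(1+o(1))G_n(N)+O(e^{-7n^c}).
\]
If $d=1$, the same holds for $\mu_z$, uniformly in long symbols $z=(f,m)$ with $\ell\xi_f=0$ and $m\le e^{n^c}$.
\end{prop}

We first find the tail of a cycle. We then follow the classical scheme for i.i.d.\ sums: truncate, tilt, and expand in the number of big jumps.

\subsection{The tail of a cycle}

\begin{lemma}\label{lem:tail}
\begin{itemize}
\item[(a)] $P(\sigma\le K,\,Z=N)\ll K^{10}\rho(N)$, and $P(Z=N)\ll(\log|N|)^{10}\rho(N)$.
\item[(b)] If $(\log m)^C\le b\le m^{1/2}$, then $P(Z\in B)=\bs c_\xi bm^{-3}(1+O(b^{-\gamma}))$.
\item[(c)] $P(|Y|>t)\ll t^{-2}$, and $E[Y\otimes Y;|Y|\le t]=2\bs\Sigma\log t+O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $P(\sigma=k,Z=N)\le\bs\mu(\kappa_k=N)$. So (a) follows from Corollary~\ref{cor:apriori} and the exponential tails.

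For (b), let $n=\lfloor b^\gamma\rfloor$ with $\gamma$ small, and $K=n^{1/20}$. Then $K\gg(\log m)^2$ if $C$ is large, so cycles longer than $K$ can be ignored at a cost $O(m^{-10})$. The renewals cut $[0,n)$ into pieces. Given its position, a piece is independent of the others, and its displacement has weights $O(n^9\rho)$.

If $\kappa_n\in B$, then some piece has displacement $\gg m/n$. The part of any translate of $B$ at distance $\gg m/n$ from $0$ has $\rho$-mass $O(n^3bm^{-3})$. Hence the following events have probability $O(n^Cb^{1/2}m^{-3})$.
\begin{itemize}
\item Either $\kappa_n$ or the displacement of a piece lies in $B$, and two pieces have displacement larger than $b^{1/2}/n$.
\item The displacement of some piece is within $b^{1/2}$ of the boundary of $B$.
\end{itemize}
Up to an error of this size, $\mu(\kappa_n\in B)$ is therefore the expected number of pieces with displacement in $B$. The two end pieces contribute $O(K^{10}bm^{-3})$. The complete cycles contribute $(n+O(K))P(Z\in B)/\bs$. Comparing with Corollary~\ref{cor:box} gives~(b).

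For (c), cover each half-axis by consecutive boxes with $b\asymp m^{1/2}$. By (a), the complement of the boxes, and the boxes with $\ell\xi=0$, contribute a finite amount to $E|Y|^2$. Apply (b) to the other boxes.
\end{proof}

\subsection{Truncated cycles}

Put $\rho_n(N)=a_n^{-d}\rho(N/a_n)$. For a measure $\nu$ on $\Z^d$, put
\[
\|\nu\|=\sup_N\nu\{N':|N'-N|\le a_n\}/\rho(N/a_n).
\]
Then $\rho_n*\nu\ll\|\nu\|\rho_n$ and $\|\nu_n\|\ll1/\log n$. Moreover,
\begin{equation}\label{eq:Gbounds}
(\log n)^{-d}\rho_n\ll G_n\ll g_n+(\log n)^{-1}\rho_n .
\end{equation}
For the lower bound when $d=2$, write $N$ in a basis from $\Xi$ that contains the direction nearest to $N$, and use the term $g_n*\nu_n*\nu_n$.

Write $F\approx F'$ if, uniformly on $\Z^d$,
\[
F=(1+o(1))F'+O\big((\log n)^{-3}\rho_n+e^{-7n^c}\big).
\]
This relation is preserved by convolution with measures of bounded norm. Also, $g_n(\cdot+N')\approx g_n$ uniformly in $|N'|\le n^{1/3}$. If $\nu\ll n^{1/2}\rho$, then the restriction of $\nu$ to $|N'|>n^{1/3}$ has norm $O(n^{-\gamma})$. Hence
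\begin{equation}\label{eq:small}
g_n*\nu\approx\nu(\Z^d)\,g_n\quad\text{and}\quad\|\nu\|\ll1,\qquad\text{if $\nu\ll n^{1/2}\rho$ has bounded mass.}
\end{equation}

Let $\mathsf C_0$ be the law of $(\sigma,Y)$ restricted to $|Y|\le a_n$, and let $\mathsf U=\sum_{j\ge0}\mathsf C_0^{*j}$. Let $\Lambda\subset\Z^{1+d}$ be the group generated by the support of $(\sigma,Y)$. By Lemma~\ref{lem:cycle}, it is also generated by differences of points of the support. Since $EY=0$ and $\Sigma>0$, it has finite index $q$.

\begin{lemma}\label{lem:tilt}
Uniformly in $|n'-n|\le n^{3/4}$, we have $\mathsf U(n',\cdot)\ll\rho_n$ and
\[
\mathsf U(n',\cdot)\approx(q/\bs)\,1_\Lambda(n',\cdot)\,g_n .
\]
\end{lemma}

\begin{proof}
Let $R=(\log\log n)^{2/3}$, and let $\eta=e^{CR}$, so that $\eta=(\log n)^{o(1)}$. Put $\eta'=\eta\log\log n$. For $|\beta|\ll R/a_n$, choose $\psi$ so that $\tilde{\mathsf C}=e^{\beta\cdot Y-\psi\sigma}\mathsf C_0$ is a probability measure. Use Taylor's formula, Lemma~\ref{lem:tail}(c), the exponential tails and $E[\sigma|Y|]<\infty$. We obtain
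\begin{gather*}
\psi=\tfrac12(\Sigma\beta\cdot\beta)\log n+O(\eta'/a_n^2),\qquad\tilde E\sigma=\bs+O(\eta'/a_n),\\
\tilde EY=\bs\Sigma\beta\log n+O(\eta'/a_n),\quad\tilde E[Y\otimes Y]=\bs\Sigma\log n+O(\eta'),\quad\tilde E|Y|^3\ll\eta' a_n .
\end{gather*}
By Lyapunov's theorem, centred sums of $j\asymp n$ tilted variables, scaled by $(n^{1/2},a_n)$, are asymptotically Gaussian. The time and space components are asymptotically independent, since $\tilde E[\sigma|Y|]\ll1$.

Let $\phi(s,t)$ be the characteristic function of $\tilde{\mathsf C}$. The tilted laws converge in total variation to the law of $(\sigma,Y)$. So $|\phi|\le1-\gamma$ away from the $q$ characters that are trivial on $\Lambda$, and $1-|\phi|\gg s^2+|t|^2$ near $0$. For $|s|,|t|\le n^{-1/3}$, symmetrising and restricting to $\sigma,|Y|\le n^{1/4}$ gives $1-|\phi|\gg s^2+|t|^2\log n$. Fourier inversion and dominated convergence now give the local limit theorem on $\Lambda$ for $\tilde{\mathsf C}^{*j}$, with error $o(n^{-1/2}a_n^{-d})$, uniformly in $\beta$ and $j\asymp n$.

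Apply this to one half of the sum, and Chebyshev's inequality to the time component of the other half. For $j\asymp n$, we get
\[
\tilde{\mathsf C}^{*j}(n',N)\ll n^{-1/2}a_n^{-d}\min\{1,\,n|n'-j\tilde E\sigma|^{-2}\}.
\]
Terms with $j<n/(2\bs)$ are exponentially small, and those with $j>n'$ vanish. So we may sum the local limit theorem over $j$. This gives
\[
\mathsf U(n',N)=e^{n'\psi-\beta\cdot N}\Big(\frac q{\bs}1_\Lambda(n',N)\,g_n(N-a_n^2\Sigma\beta)+o(a_n^{-d})\Big),
\]
and $\mathsf U$ vanishes off $\Lambda$. Note that $n'\psi=\frac12a_n^2\Sigma\beta\cdot\beta+o(1)$.

For $|N|\le Ra_n$, take $\beta=a_n^{-2}\Sigma^{-1}N$. For $|N|>Ra_n$, take $\beta=\gamma RN/(a_n|N|)$. In this case both $\mathsf U$ and $g_n$ are $O(a_n^{-d}e^{-\gamma R|N|/(2a_n)})$, which is $O((\log n)^{-3}\rho_n(N))$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mid}}

Let $H=n^c$ and $K=H^2$, with $c$ small. Call a complete cycle \emph{big} if $|Y|>a_n$. At a cost $O(e^{-7H})$, we may assume that:
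\begin{itemize}
\item the end pieces of $[0,n)$ and all big cycles have length at most $K$;
\item all big cycles have $|Z|\le e^{10H}$;
\item there are at most $n^{1/2}$ big cycles.
\end{itemize}
The last item uses $nP(|Y|>a_n)\ll1/\log n$. All this holds under $\mu_z$ too, since $\mu(z)\gg e^{-3H}$ and the conditioning affects only the initial piece.

With these restrictions, let $\mathsf C_1$ be the law of $(\sigma,Y)$ on big cycles. Let $\mathsf S$ be the law of the length and the $\ell$-displacement of the piece before the first renewal. Let $\mathsf F(j,N)$, $0\le j\le K$, be the probability that a cycle is longer than $j$ and that its first $j$ flights have $\ell$-displacement $N$. The probability we seek is
\begin{equation}\label{eq:expand}
\sum_{k\le n^{1/2}}\Big(\mathsf C_1^{*k}*\mathsf S*\mathsf F*\sum_j\binom{j+k}k\mathsf C_0^{*j}\Big)(n,N)+O(e^{-7H}).
\end{equation}

\emph{The end pieces.} The masses of $\mathsf S$ and $\mathsf F$ tend to $1$ and $\bs$. By Corollary~\ref{cor:apriori}, their spatial marginals are $O(K^{10}\rho)$.

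We claim that $\mathsf F$ is asymptotically equidistributed modulo $\Lambda$. Let $(s,t)$ be a nontrivial character that is trivial on $\Lambda$, and start the process at a renewal. Decomposing at the last renewal shows that the mean of $e^{i(sj+t\cdot\ell\kappa_j)}$ has Ces\`aro limit $\lim_{K\to\infty}\hat{\mathsf F}(s,t)/\bs$. This limit is zero, trivially if $t=0$ and by~\eqref{eq:equi} otherwise. This proves the claim.

Apply~\eqref{eq:small} to $\mathsf S$ and to the restriction of $\mathsf F$ to each coset. With Lemma~\ref{lem:tilt}, we find that for $|n'-n|\le n^{2/3}$,
\begin{equation}\label{eq:SFU}
(\mathsf S*\mathsf F*\mathsf U)(n',\cdot)\approx g_n,\qquad(\mathsf S*\mathsf F*\mathsf U)(n',\cdot)\ll\rho_n .
\end{equation}

\emph{The big cycles.} Let $\nu$ be $n/\bs$ times the spatial marginal of $\mathsf C_1$. Cover the half-axes with $\ell\xi\ne0$ by consecutive boxes with $b=\lfloor n^{1/5}\rfloor$. By Lemma~\ref{lem:tail}(a), the part of $\nu$ coming from outside these boxes has norm $O(K^{10}b^{-2})$. Lemma~\ref{lem:tail}(b) applies to all the boxes concerned, since $\log m\ll H$. Those that straddle $|Y|=a_n$ have norm $O(b/a_n)$. Therefore $\|\nu\|\ll1/\log n$ and $g_n*\nu\approx g_n*\nu_n$. It follows that $g_n*\nu^{*k}\approx g_n*\nu_n^{*k}$ for $k\le d$.

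\emph{Conclusion.} The binomial coefficient in~\eqref{eq:expand} is at most $(2n)^k$. So by~\eqref{eq:SFU}, the $k$'th term is $O((C/\log n)^k\rho_n)$. By~\eqref{eq:Gbounds}, the terms with $k>d$ add up to $o(G_n)$.

For $k\le d$, the exponential tails allow us to restrict to $j=n/\bs+O(n^{4/5})$. Then $\binom{j+k}k\sim(n/\bs)^k/k!$. By~\eqref{eq:SFU}, the $k$'th term is $\approx g_n*\nu^{*k}/k!$, and hence $\approx g_n*\nu_n^{*k}/k!$. Finally, $(\log n)^{-3}\rho_n=o(G_n)$. \qed

\section{Leaving a corridor}\label{sec:exit}

Exponential tails give no useful control on the cycle containing a flight of length $m$ until time $C\log m$. We now show directly that such a flight is reduced to a moderate one in $O(\log\log m)$ steps.

\subsection{The descent}

On the beam, the ray of depth $v_0$ leaves at an angle $\alpha^*\asymp v_0^{1/2}$, with depth $u\ll v_0$. Moreover, $|du/d\alpha^*|\ll\alpha^*$, and $dv_0/d\alpha^*$ is a constant multiple of $\alpha^*(1+O(\alpha^*))$. So the ray crosses the corridor, with index $m\asymp v_0^{-1/2}$.

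Call a symbol $z$ \emph{typical} for $\PP_\eps$ if it occurs on the beam and all rays of the beam with this symbol have $\eps^{1.2}<v_0<\eps$. The other rays with $v_0<\eps$ lie in two intervals of length $O(\eps^{1.2})$. For typical $z$ and small $\eps$,
\begin{equation}\label{eq:eps}
\eps^{2/3}\le\eps_z\le\eps^{1/3}.
\end{equation}
By~\eqref{eq:Phi} and~\eqref{eq:cell}, the rays with symbol $z$ arrive along a curve $\alpha=A(v)$, $0<v<\eps_z+O(\eps_z^2)$, with
\begin{equation}\label{eq:front}
|A|+|A'|\ll\eps_z,\qquad\frac{|dv_0|}{\eps}=(1+O(\eps_z))\,\PP_\eps(z)\,\frac{|dv|}{\eps_z}.
\end{equation}

The \emph{descent} from $\eps\le\delta$ to $\delta$ is the Markov chain that moves from $\eps$ to $\eps_z$, at the arrival gate of $z$, with probability $\PP_\eps(z)$ for typical $z$. It is killed otherwise, and it stops as soon as it exceeds $\delta$. By~\eqref{eq:eps}, it takes $O(\log\log(1/\eps))$ steps, ends below $\delta^{1/3}$, and is killed with probability $O(\delta^\gamma)$.

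\begin{lemma}\label{lem:descent}
Let $\eps\le\delta$, with $\delta$ small. Up to $O(\delta^\gamma)$ in total variation, the symbols under $\PP_\eps$ are those of the descent, followed by a sequence with law $\mu_z$. Here $z$ is the last symbol of the descent, and it has index $O(1/\delta)$.
\end{lemma}

\begin{proof}
Use leaves in $U_s$ with $s=C\eps_z$. By Lemma~\ref{lem:dist}(a), the curve $\alpha=A(v)$ meets each leaf at most once. It meets the full leaves with parameter below $\eps_z$, up to an error $O(\eps_z^{3/2})$ in this threshold. Now apply~\eqref{eq:leaf},~\eqref{eq:front} and Lemma~\ref{lem:leaves}. Given a typical first symbol $z$, the later symbols have the law generated by $\PP_{\eps_z}$, up to $O(\eps_z^\gamma)$ in total variation. By~\eqref{eq:prod} with $j=0$ and $z$ fixed, the same is true under $\mu_z$. Iterate, and sum the errors using~\eqref{eq:eps}.
\end{proof}

\begin{cor}\label{cor:equi}
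Fix $q\ge1$. As $n\to\infty$, the law of $\kappa_j$ under $\PP_\eps$ becomes equidistributed modulo $q\Z^2$, uniformly in $\eps\le1/n$ and $j\ge C\log\log(1/\eps)+n^{1/2}$.
\end{cor}

\begin{proof}
Take $\delta=1/n$. Since $\mu(z)\gg n^{-3}$, under $\mu_z$ there is a renewal before time $\frac12n^{1/2}$ with probability $1-o(1)$. Now use~\eqref{eq:equi}.
\end{proof}

\subsection{Two long flights}

Fix gates of two nonparallel corridors, small numbers $s_1,s_2$, and an integer $0\le g\le n$. Put $s=\max\{s_1,s_2\}$. A \emph{bridge} is a word of length $g$ followed by some trajectory from $U_{s_1}$ at the first gate to $U^*_{s_2}$ at the second. Its weight is $\pi(w)$. Splitting at an interior flight and applying Lemma~\ref{lem:count} twice,
\begin{equation}\label{eq:bridges}
\text{all bridges together have weight }O(gs_1s_2).
\end{equation}

By Lemma~\ref{lem:dist}(a), $\alpha_1=\alpha(x_0)$ and $\alpha_2=\alpha^*(x_g)$ are coordinates on a bridge. As in~\eqref{eq:leaf}, the depths $v(x_0)$ and $v^*(x_g)$ have derivatives $O(s^{1/2})$ in these coordinates. Put
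\[
\varpi=|\partial_{\alpha_2}v(x_0)|=\pi_g/(\cB_g\cos\varphi_g)\asymp\pi_g .
\]
By Lemma~\ref{lem:dist}(b), $\varpi$ is constant on a bridge up to a factor $1+O(s^{1/6})$. The bridge is \emph{full} if all pairs with $|\alpha_1|<s_1$ and $|\alpha_2|<s_2$ occur.

A \emph{link} is a trajectory from $U_{s_1}$ to $U^*_{s_2}$ without tangencies and with $\alpha_1=\alpha_2=0$. Its weight is $\varpi$. Every link lies in the closure of a bridge, and each such closure contains at most one link. A weight is called \emph{negligible} if it is $O(n^Cs_1s_2s^\gamma)$.

\begin{lemma}\label{lem:bridge}
\begin{itemize}
\item[(a)] The bridges that are not full have negligible total weight.
\item[(b)] The links with $v(x_0)$ in a given interval of length $ts_1$ have total weight $O(nt^{1/2}s_1s_2)$, plus a negligible amount. The same holds at the other end.
\item[(c)] Apart from links of negligible total weight,
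\begin{equation}\label{eq:good}
\begin{gathered}
\text{every flight not parallel to corridor $1$ is shorter than $s_2^{-0.9}$,}\\
\text{every flight not parallel to corridor $2$ is shorter than $s_1^{-0.9}$.}
\end{gathered}
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) Regard $|\alpha_1|=s_1$ as the earliest possible incident and $|\alpha_2|=s_2$ as the latest. A bridge $w$ that is not full has a boundary trajectory with exactly one incident, which is neither of these. Move along the curve of this incident until a second incident appears. By the symmetry of the statement under time reversal, it suffices to count the bridges for which the second incident is the later one.

Let the first incident be at step $i$, on $\Gamma\in\cC_i$. The last part of our arc is mapped into some $V\in\cV_{g-i}(\Gamma)$. It ends at an endpoint of $V$ or where $V$ meets $|\alpha_2|=s_2$. Hence $(i,\Gamma,V)$ determines $w$ up to $O(1)$ choices.

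Suppose that $i\ge4$. By Lemmas~\ref{lem:arc} and~\ref{lem:curves}(a), the part $w'$ of $w$ from time $3$ onwards determines $w$ up to $O(n)$ choices. By~\eqref{eq:chain} and~\eqref{eq:pi2}, $\pi(w)\ll s_1^{5/4}\pi(w')$. The words $w'$ are bridges from a fixed small neighbourhood of the gates of corridor~$1$. So $\sum\pi(w')\ll ns_2$ by~\eqref{eq:bridges}, and the total weight is $O(n^2s_1^{5/4}s_2)$.

Suppose that $i\le3$. Split at an interior flight, which occurs after time $3$ since $s_1$ is small. Apply Lemma~\ref{lem:growth} before it, and Lemmas~\ref{lem:arc} and~\ref{lem:count} after it. This gives $\sum_VJ_V^{-1}\ll n(|\Gamma|+s_\Gamma)s_2$. By Lemma~\ref{lem:curves}(c), the total weight is $O(ns_1^{17/16}s_2)$.

(b), (c) By (a), we need only consider links of full bridges. Let $W$ be the relevant arc of the first beam, and split a link at an interior flight $j$. The link is determined by a curve $V\in\cV_j(W)$, the symbol of flight $j$, and the remaining word $w'$. Its weight is $O(s_1^{1/2}\chi_VJ_V^{-1}\pi(w'))$, and $\sum\pi(w')\ll s_2$ by Lemma~\ref{lem:count}.

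In (b) we have $|W|\ll(ts_1)^{1/2}$, and Lemma~\ref{lem:growth} gives the result. In (c), a very long flight not parallel to corridor $2$ precedes an interior flight. So the last part of Lemma~\ref{lem:growth} bounds the links violating the second condition by $O(n^2s_1^{1.4}s_2)$. The first condition is symmetric.
\end{proof}

Consider long flights $z_1,z_2$, with directions $\xi_i$ and indices $m_i\ge C/s_i$. Suppose that they are joined by a full bridge, preceded by a full leaf with parameter $u_0$, and followed by a full leaf with parameter $v_0$. The two equations~\eqref{eq:Phi} have a unique solution $(\alpha_1,\alpha_2)$ by the contraction principle, since all the depths have small derivatives. At fixed $u_0$ they give
\[
|d\alpha_1|=(1+O(s))\frac{\varpi\,|d\alpha_2|}{m_1|\xi_1|},\qquad|d\alpha_2|=(1+O(s^\gamma))\frac{|dv_0|}{m_2|\xi_2|}.
\]
Hence, with $\varpi$ evaluated at the link,
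\begin{equation}\label{eq:prod2}
d\mu=(1+O(s^\gamma))\frac{c_\mu\,\varpi}{m_1|\xi_1|\,m_2|\xi_2|}\,du_0\,dv_0 .
\end{equation}
By~\eqref{eq:cell}, the flights are unobstructed when $u_0<\eps_{z_1}^*$, $v_0<\eps_{z_2}$, and the depths of the link are below $\eps_{z_1}$ and $\eps^*_{z_2}$, and not otherwise. The errors in these thresholds are $O(s_i^{3/2})$.

Accordingly, define
\[
I_g(\eps_1,\eps_2)=\frac1{c_\mu\eps_1\eps_2}\sum\varpi,
\]
summing over links of length $g$ with $v(x_0)<\eps_1$ and $v^*(x_g)<\eps_2$. Set $I_g=0$ for $g<0$. By~\eqref{eq:bridges}, $I_g\ll g$ for $g\ge0$. Take $s_i=C/m_i$ and leaves of length zero. Then~\eqref{eq:prod2} and Lemmas~\ref{lem:leaves} and~\ref{lem:bridge} give
\begin{equation}\label{eq:pair}
\frac{\mu(z_1\cap T^{-g-1}z_2)}{\mu(z_1)\mu(z_2)}=I_g(\eps_{z_1},\eps^*_{z_2})+O(n^Cs^\gamma).
\end{equation}

\begin{lemma}\label{lem:pair}
There exists $A_0>0$ such that, for $\eps_1,\eps_2\le n^{-A_0}$ and large $n$,
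\[
\sum_{0\le g<n}|I_g(\eps_1,\eps_2)-1|\ll\log\log\frac1{\eps_1\eps_2}+(\log n)^4 .
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:rec}
I_g(\eps_1,\eps_2)=\sum_{z\text{ typical}}\PP_{\eps_1}(z)\,I_{g-1}(\eps_z,\eps_2)+O\big(n^C\max\{\eps_1,\eps_2\}^\gamma\big).
\end{equation}
Links whose first symbol is not typical are covered by Lemma~\ref{lem:bridge}(b).

A link with typical first symbol $z$ continues from the curve $\alpha=A(v)$ of~\eqref{eq:front}, along the closure of a bridge $w$ of length $g-1$, with $s_1=C\eps_z$ and $s_2=C\eps_2$. There is at most one such link for each $w$. By~\eqref{eq:front}, its weight is
\[
(1+O(s^\gamma))\,\frac{\eps_1\PP_{\eps_1}(z)}{\eps_z}\,\varpi(w).
\]
If $w$ is full, this link exists precisely when the link of $w$ has depths below $\eps_z$ and $\eps_2$, up to errors $O(s_i^{3/2})$ in the thresholds. Lemma~\ref{lem:bridge}(a,b) and~\eqref{eq:eps} now give~\eqref{eq:rec}.

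Iterate~\eqref{eq:rec} and its time reversal along the descents to $\delta=n^{-A_0}$. For $A_0$ large, the total error is $O(1/n)$. So $I_g(\eps_1,\eps_2)$ is within $O(1/n)$ of an average of the numbers $I_{g-k}(\eps_{z_1},\eps_{z_2}^*)$. Here $k\ll\log\log(1/(\eps_1\eps_2))$, the indices of $z_1,z_2$ lie between $\gamma n^{A_0/3}$ and $Cn^{A_0}$, and the law of $(k,z_1,z_2)$ does not depend on $g$.

By~\eqref{eq:pair} and~\eqref{eq:mix}, these numbers are $1+O(1/n)$ for $g-k\ge(\log n)^2$. They are $O((\log n)^2)$ for $0\le g-k<(\log n)^2$, and zero for $g<k$. Now sum over $g$.
\end{proof}

\section{Proof of the main results}\label{sec:pf}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c>0$ small, so that Proposition~\ref{prop:mid} holds for $\ell$ and, if $d=2$, for each of the maps $N\mapsto N\wedge\xi$, $\xi\in\Xi$. For $\log|N|\le n^c$, the result follows from that proposition and~\eqref{eq:Gbounds}. So suppose that $\log|N|>n^c$. Then Proposition~\ref{prop:one} applies.

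\medskip\noindent\emph{Case 1: $d=1$.}
The families in Proposition~\ref{prop:one} are those for which $\ell\xi_f$ has the sign of $N$, and $m_f\sim|N|/|\ell\xi_f|$. If $|\ell\xi_f|=1$, the congruence always holds. In general, Corollary~\ref{cor:equi} shows that it has probability $1/|\ell\xi_f|+o(1)$ for all but $o(n)$ values of $j$, provided that $\log\log|N|\le n/\log n$. In both situations of the theorem,
\[
\mu(\ell\kappa_n=N)\sim n|N|^{-3}\sum_{\ell\xi>0}c_\xi(\ell\xi)^2=\Sigma\,n|N|^{-3}.
\]
This agrees with~\eqref{eq:G1}.

\medskip
For $d=2$, fix a large constant $A$, to be determined by Case~3.

\medskip\noindent\emph{Case 2: $N=m\xi+y\xi'$ with $\xi\in\Xi$, $m>0$ and $|y|\le n^A$.}
Let $G_n'$, $g_n'$ and $\Sigma'$ be the one-dimensional objects associated with $N\mapsto N\wedge\xi$. Note that $G_n'(y)\gg n^{-3A}$. Since $m$ exceeds every power of $n$, the contributions to $G_n(N)$ in which no jump is $(1+o(1))m\xi$ can be ignored. Summing over that jump gives
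\[
G_n(N)\sim nc_\xi m^{-3}G_n'(y).
\]
By Proposition~\ref{prop:one}, it therefore suffices to show that $\PP_{(f,m),j}(\kappa_n\wedge\xi=y)\sim G_n'(y)$, uniformly in $j$, when $\xi_f=\xi$.

Apply Lemma~\ref{lem:descent} to the past and the future. Take for $\delta$ a power of $1/n$ so small that the error is $O(n^{-4A})$. The descents stay in the corridor, so they contribute $O(1)$ to $\kappa_n\wedge\xi$. Given the descents, $\kappa_n\wedge\xi$ is thus a bounded constant plus two independent sums. Up to sign, these have the laws of $\kappa_k\wedge\xi$ and $\kappa_{k^*}\wedge\xi$ under measures $\mu_z$, where
\[
k+k^*=n-O(\log\log m)=n-O(n/\log n).
\]
(If a descent is unfinished when the time runs out, the corresponding length is zero.)

Suppose that $k,k^*\ge n^c$. By Proposition~\ref{prop:mid}, the sum has law $(1+o(1))G_k'*G_{k^*}'+O(n^{-4A})$. Expand this using~\eqref{eq:G1}. The Gaussian term has variance $\Sigma'(a_k^2+a_{k^*}^2)=\Sigma'a_n^2(1+O(1/\log n))$. So it is asymptotic to $g_n'(y)$ for $|y|\le a_n\log\log n$, and both are $o(G_n'(y))$ beyond that. The other terms add up to $O(n(a_n+|y|)^{-3})$, and to $(1+o(1))\Sigma'n|y|^{-3}$ as $|y|/a_n\to\infty$. Hence $G_k'*G_{k^*}'\sim G_n'$.

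Suppose instead that, say, $k^*<n^c$. Then $G_k'\sim G_n'$ in the same way. By Corollary~\ref{cor:apriori} and~\eqref{eq:small}, adding the shorter sum does not affect the asymptotics.

\medskip\noindent\emph{Case 3: $|N\wedge\xi|>n^A$ for all $\xi\in\Xi$.}
As in Corollary~\ref{cor:apriori}, the trajectory has a flight of index at least $h=\gamma|N|/n$, with direction $\xi$ say. It also has a nonparallel flight of index at least $h'=\gamma|N\wedge\xi|/n$. Number these two flights in order of time. Fix their times $j_1<j_2$ and their families $f_1,f_2$, with directions $\xi_1,\xi_2$. Let $s_1,s_2$ be the corresponding values $C/h$ and $C/h'$. Then $s\ll n^{1-A}$.

The rest of the trajectory consists of a leaf, a bridge and a leaf, and these determine both indices. By~\eqref{eq:chain} and~\eqref{eq:dens}, the measure is $O(s_1s_2\pi(w))\,d\lambda\,d\lambda$. Use Lemma~\ref{lem:leaves}, Corollary~\ref{cor:beam} and Lemma~\ref{lem:bridge}. At a cost $O(n^Cs^\gamma\rho(N))$, we may assume that the leaves and the bridge are full, and that all flights other than the two chosen ones satisfy~\eqref{eq:good}. For $A$ large, this cost is $o(\rho(N))$.

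For the remaining trajectories, the chosen pair of flights is unique: one is the longest flight, and the other is the longest flight not parallel to it. Write $N=m_1\xi_1+m_2\xi_2$. By~\eqref{eq:good}, the indices are $m_i+O(ns_i^{-0.9})$. In particular $m_i>0$ and $1\ll m_is_i\ll n$. Conversely, every representation with $m_1,m_2>0$ arises. We count it once, by assigning $h$ to a flight with the larger $m_i$.

Given the leaves and the bridge, integer indices giving $\kappa_n=N$ exist precisely when a congruence modulo $\Z\xi_1+\Z\xi_2$ holds. Let $z_i=(f_i,\lfloor m_i\rfloor)$. Integrate~\eqref{eq:prod2}, using Lemma~\ref{lem:bridge}(b) for the errors in the thresholds. For $A$ large, we obtain
\[
\mu(\kappa_n=N)=\sum_{f_1,f_2}\frac{c_{f_1}c_{f_2}}{m_1^3m_2^3}\sum_{j_1<j_2}I_{j_2-j_1-1}(\eps_{z_1},\eps^*_{z_2})\,p_{j_1,j_2}+o(\rho(N)).
\]
Here $p_{j_1,j_2}$ is the probability of the congruence when the link is chosen according to its weight and, independently, the two outer parts are generated by beams.

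By Corollary~\ref{cor:equi}, applied to the part before time $j_1$, we have $p_{j_1,j_2}=|\xi_1\wedge\xi_2|^{-1}+o(1)$ for all but $o(n)$ values of $j_1$. By Lemma~\ref{lem:pair}, the inner sum is therefore asymptotic to $n^2/(2|\xi_1\wedge\xi_2|)$. The result is the right-hand side of~\eqref{eq:G2}, which is $\gg n^2\rho(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
(a) For bounded $n$, use Corollary~\ref{cor:apriori}. For large $n$ and $\log\log|N|\le n/\log n$, use Theorem~\ref{thm:main} and~\eqref{eq:Gbounds}. Otherwise, Proposition~\ref{prop:one} gives the bound $O(n|N|^{-3})$.

(b) By Lemma~\ref{lem:next}, a trajectory from $U_{C/m}$ has $x_i\in U_{s}$ with $s=Cm^{-2^{-i}}$, at a gate of the same corridor, for as long as this number is small. If $\log\log m\ge Cn$, this covers all $i\le n$, and the same holds backwards in time. So $|\kappa_n\wedge\xi|\le C'$ almost surely under $\PP_{(f,m),j}$ when $\xi_f=\xi$, with $C'$ depending only on the table. Summing Proposition~\ref{prop:one} over $y$,
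\[
\sum_{|y|\le C'}\mu(\kappa_n=m\xi+y\xi')=nc_\xi m^{-3}+O(m^{-3-\gamma_0}).
\]
One of these boundedly many terms is $\gg nm^{-3}$.
\end{proof}

\end{document}
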